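# Steady least-action flows in rough potentials: a graph theorem, uniqueness and $L^p$ bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolansky computed the least action of a steady flow with finitely many point sources and sinks in a smooth potential $V$, and constructed one minimizer. We treat arbitrary compactly supported sources and sinks, and replace smoothness by a local lower bound on $\Delta V$. Every Newtonian potential of a finite mass in $\mathbb R^3$ is allowed. We classify all minimizers and show that they follow one non-branching velocity field, which is log-Lipschitz away from the ends of its orbits. If the source or the sink is absolutely continuous, the minimizer is unique and absolutely continuous, apart from a mass at rest on the maximum set of $V$. This includes the critical energy, where the Jacobi metric degenerates. We also prove an explicit, dimension-free $L^p$ estimate.

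## 1. Introduction

### 1.1 Setting

Let $k\ge2$. Let $\lambda=\lambda^+-\lambda^-$ be the Jordan decomposition of a nonzero finite signed measure on $\mathbb R^k$, with compact support and total mass zero.

A *flow* is a pair $(\mu,v)$, where $\mu\ge0$ is a finite measure and $v\in L^2(\mu;\mathbb R^k)$. Its *source* is the distribution $\operatorname{div}(v\mu)$. The problem of [W1] is
$$
\mathcal J=\inf\Big\{\int\big(\tfrac12|v|^2-V\big)\,d\mu:\ \operatorname{div}(v\mu)=\lambda,\ \mu(\mathbb R^k)=1\Big\}.\tag{P}
$$

We use two hypotheses on $V:\mathbb R^k\to[-\infty,\infty)$.

**(H0)** $V$ is upper semicontinuous, $\overline V:=\sup V<\infty$, and $V\in L^q_{\rm loc}$ for some $q\in(k/2,\infty)$.

**(H1)** For each open ball $B$ there is $K\ge0$ such that $V+K|x|^2/(2k)$ is subharmonic in $B$. We write this as "$\Delta V\ge-K$ in $B$".

Both hold for every $C^2$ potential that is bounded above. They also hold in $\mathbb R^3$ for $V(x)=-\int|x-y|^{-1}dm(y)$, with $m\ge 0$ any finite measure. Such a potential can equal $-\infty$ on a dense set.

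For an energy $E\ge\overline V$, put $W=E-V\geq 0$ and $Z=\{W=0\}$. For an absolutely continuous curve, put
$$
\ell(\gamma)=\int\sqrt{2W(\gamma)}\,|\dot\gamma|\,dt\ \le\ A(\gamma)=\int\big(\tfrac12|\dot\gamma|^2+W(\gamma)\big)\,dt,
$$
with $\infty\cdot0=0$. Let $D_E(x,y)$ be the infimum of $\ell$ over curves from $x$ to $y$. This is $\sqrt2$ times the distance used in [W1]. Let $\mathcal C(E)$ be the minimum of $\int D_E\,d\pi$ over couplings $\pi$ of $\lambda^+$ and $\lambda^-$.

A *subsolution* is a real function $u$ with $|u(x)-u(y)|\le D_E(x,y)$ for all $x,y$. A *ray* of $u$ is a curve $\gamma:[t_0,t_1]\to\mathbb R^k$, $t_0<t_1$, such that
$$u(\gamma(t_1))-u(\gamma(t_0))=A(\gamma).$$
Restrictions and concatenations of rays are rays. Since $A=\ell$ on every piece of a ray,
$$
(u\circ\gamma)'=|\dot\gamma|^2=2W(\gamma)\quad\text{a.e.}\tag{1}
$$

A *plan* for $\lambda$ is a finite measure $\Pi$ on rays $\gamma:[0,T_\gamma]\to\mathbb R^k$ that spend zero time in $Z$, such that $\int T_\gamma\,d\Pi<\infty$ and the initial and final points have laws $\lambda^+$ and $\lambda^-$. It defines the measures
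$$
\mu_\Pi=\int\!\!\int_0^{T_\gamma}\delta_{\gamma(t)}\,dt\,d\Pi,\qquad
j_\Pi=\int\!\!\int_0^{T_\gamma}\dot\gamma(t)\,\delta_{\gamma(t)}\,dt\,d\Pi ,
$$
and $\operatorname{div}j_\Pi=\lambda$.

### 1.2 Previous results

**The value of (P).** For finitely many atoms and smooth $V$ vanishing at infinity, Wolansky [W1] proved $\mathcal J=\max_{E\ge\overline V}(\mathcal C(E)-E)$. He constructed a minimizer from geodesic arcs and, possibly, an atom at a maximum of $V$. In [W2] he extended the formula to arbitrary $\lambda$ and $C^2$ Tonelli Lagrangians on compact manifolds, with a Mather measure in place of the atom.

**Transport densities.** For $V=0$, minimizers are normalized Monge transport densities [BoB]. These are unique and absolutely continuous if $\lambda^+$ or $\lambda^-$ is absolutely continuous, and they lie in $L^p$ if $\lambda$ does [FM, DP, Sa]. Dweik [D] proved the $L^p$ result for Riemannian costs.

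**Smooth Lagrangians.** Lipschitz regularity of minimizing velocity fields goes back to Mather [M]; see also [RZ]. Bernard and Buffoni [BeB] solved the Monge problem at supercritical energies, which here means $E>\overline V$. Assouline, and then Assouline and Manini, obtained needle decompositions for smooth Lagrangians that are positive on the zero section; see [AM]. Here that condition means $W>0$.

**Non-smooth weights.** Han and Sturm [HS] proved synthetic Ricci bounds for non-smooth conformal factors. They require $\log W$ to be locally bounded and a.e. continuous, and their bound involves its gradient as well as its Laplacian. Combined with the needle decomposition of [CM], this offers another approach to some bounded rough potentials with $E>\overline V$, notably for $k\le3$. It does not cover singular potentials or $Z\neq\emptyset$.

### 1.3 Results

**Theorem 1.** *Assume (H0).*

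**(a) All minimizers.** *We have $\mathcal J=\max_{E\ge\overline V}(\mathcal C(E)-E)$, and the maximizer $E$ is unique. Fix this $E$ and a bounded subsolution $u$ with $-\int u\,d\lambda=\mathcal C(E)$; one exists. A flow of mass one minimizes (P) if and only if*
$$\mu=\mu_\Pi+\nu,\qquad v\mu=j_\Pi,\tag{2}$$
*where $\Pi$ is a plan for $\lambda$ and $\nu\ge0$ is concentrated on $Z$. A minimizer exists if $E>\overline V$ or $Z\ne\emptyset$. If $\lambda$ consists of $n$ atoms and a minimizer exists, then some minimizer uses at most $n$ rays.*

*Now assume (H1) as well.*

**(b) Graph theorem.** *Let $\mathcal R_\delta$ be the set of points $\gamma(0)$, where $\gamma$ is a ray on $[-\delta,\delta]$, and let $\mathcal R=\bigcup_{\delta>0}\mathcal R_\delta$. There is a vector field $b$ on $\mathcal R$ with $\frac12|b|^2+V=E$. In the interior of its time interval, every ray is $C^1$ and solves $\dot\gamma=b(\gamma)$; in particular it avoids $\{V=-\infty\}$ there. On each bounded subset of $\mathcal R_\delta$,*
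$$|b(x)-b(y)|\le C|x-y|\log\big(e+|x-y|^{-1}\big).\tag{3}$$
*Two rays that meet at interior times coincide, after a time shift, on their common interval. Every minimizer has $v=b$ $\mu$-a.e.*

**(c) Uniqueness.** *Suppose $\lambda^+$ or $\lambda^-$ is absolutely continuous. Then there is $\rho\in L^1$ such that $\mu_\Pi=\rho\,dx$ for every plan $\Pi$. Its mass $M$ satisfies $M\le1$, and $M=1$ if $E>\overline V$. The minimizers are exactly*
$$(\rho\,dx+\nu,\ b),\qquad \nu\ge0\text{ concentrated on }Z,\quad \nu(Z)=1-M .$$

**(d) $L^p$ bound.** *Let $\lambda=f\,dx$ with $f\in L^p$, $1\le p\le\infty$. Suppose some plan is carried by rays of duration at most $T$, lying in a ball where $\Delta V\ge-K$. Then*
$$
\|\rho\|_p\le\Big(\int_0^Te^{(1-1/p)Kt^2/2}\,dt\Big)\|f\|_p .\tag{4}
$$
*If $E>\overline V$, this hypothesis always holds. With $L$ the $D_E$-diameter of $\operatorname{supp}\lambda$, one may take $T=L/(2(E-\overline V))$ and any ball containing the closed $L/\sqrt{2(E-\overline V)}$-neighbourhood of $\operatorname{supp}\lambda$.*

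**Theorem 2 (limits of Theorem 1).** *In every dimension $k\ge2$:*

1. *There are a compactly supported $V\in\bigcap_{r<\infty}W^{2,r}$ and a source $f\in C_c^\infty$ such that $E>\overline V$, the minimizer is not unique, and no minimizer is absolutely continuous.*
2. *There are $V,f\in C_c^\infty$ such that $E=\overline V$ and $\rho\notin L^p$ for every $p>1$.*
3. *Equality can hold in (4) with $K=0$ and $p=\infty$.*

Part (a) extends [W1, W2] by standard tools. The main new results are (b)–(d) under the sole curvature hypothesis (H1). To my knowledge, (c) at the critical energy and the explicit bound (4) are new even for smooth nonconstant $V$. By Theorem 2, (H1) cannot be replaced by $C^{1,\alpha}$ regularity for all $\alpha<1$. As in [W1], we consider only mechanical Lagrangians on $\mathbb R^k$.

Under (H1) there is no classical Euler–Lagrange flow and no semiconcavity. Instead we average the action over a ball of perturbations, as in Marchal's argument against collisions [Ma]. We then place a function with bounded Laplacian between a forward and a backward barrier, an idea used by Gigli and Mosconi [GM] for quadratic Kantorovich potentials. The last step of Lemma 6 follows an idea of Bianchini and Cavalletti [BC]. Estimating the density from both ends of the rays is in the spirit of [Sa].

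### 1.4 Standard tools

**(T1) Smirnov's decomposition** [Sm, PS]. Let $j$ be a finite vector measure such that $\sigma=\operatorname{div}j$ is a finite measure. Then there is a finite measure $\Pi_0$ on nonconstant, constant-speed curves $[0,1]\to\mathbb R^k$, with endpoint laws $\sigma^+$ and $\sigma^-$, such that $j_0=\iint\dot\gamma\,\delta_{\gamma}\,dt\,d\Pi_0$ satisfies
$$|j_0|=\iint|\dot\gamma|\,\delta_\gamma\,dt\,d\Pi_0,\qquad |j|=|j_0|+|j-j_0|.$$

**(T2) Weak Harnack inequality** [GT, Theorem 8.18]. If $h\ge0$ is superharmonic in $B_{4r}(0)$ and $s=k/(k-1)$, then
$$\Big(|B_r|^{-1}\int_{B_r}h^s\Big)^{1/s}\le C_k\,h(0).$$

**(T3) Log-Lipschitz flows.** If $w\in C^1_c(\mathbb R^k)$ and $\Delta w\in L^\infty$, then $\nabla w$ satisfies (3), by the classical estimate for Newtonian potentials. By Osgood's criterion, $\dot x=\nabla w(x)$ has unique solutions, which form a flow of homeomorphisms $X_t$. For Borel $g\ge0$,
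$$
\int g(X_tx)\exp\Big(\int_0^t\Delta w(X_sx)\,ds\Big)dx=\int g\,dx .
$$

To verify this formula, mollify $w$. The smooth flows $X^\varepsilon$ converge uniformly to $X$, and their Jacobians lie between $e^{\pm|t|\|\Delta w\|_\infty}$. Hence $X_t$ distorts Lebesgue measure by bounded factors. Approximating $\Delta w$ in $L^1$ by continuous functions gives $\Delta w_\varepsilon\circ X_s^\varepsilon\to\Delta w\circ X_s$ in $L^1$. So Liouville's formula passes to the limit.

## 2. Duality and the structure of minimizers

In this section only (H0) is assumed. Write $\mathcal A_E(\mu,v)=\int(\frac12|v|^2+W)\,d\mu$ and $\theta=1-k/(2q)>0$.

**Lemma 1.** *Let $E\ge\overline V$.*

1. *For $x,y$ in a fixed ball, $D_E(x,y)\le C|x-y|^\theta$. There is also a measurable family of vector measures $j_{x,y}$ with*
$$\operatorname{div}j_{x,y}=\delta_x-\delta_y,\qquad |j_{x,y}|(\mathbb R^k)\le2|x-y|,\qquad\int\sqrt{2W}\,d|j_{x,y}|\le C|x-y|^\theta.$$
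2. *For $x\neq y$, $D_E(x,y)$ is the infimum of $A$ over curves from $x$ to $y$ of any duration.*
3. *Every subsolution $u$ is continuous, lies in $W^{1,2q}_{\rm loc}$, is differentiable a.e., and satisfies $\frac12|\nabla u|^2\le W$ a.e.*

*Proof.* 1. Put $h(t)=|x-y|\min(t,1-t)$, and let $\gamma_z(t)=x+t(y-x)+h(t)z$ for $|z|<1$ and $0\le t\le1$. By Hölder's inequality, the mean of $\ell(\gamma_z)$ over $z$ is at most
$$C|x-y|\int_0^1h(t)^{-k/(2q)}dt\le C|x-y|^\theta .$$
Let $j_{x,y}$ be the mean of $\int_0^1\dot\gamma_z\,\delta_{\gamma_z}\,dt$.

2. Traverse a curve with $\ell<\infty$ at speed $\sqrt{2W+\varepsilon}$. Its action is at most the arclength integral of $\sqrt{2W+\varepsilon}$, which tends to $\ell$ as $\varepsilon\to0$.

3. Continuity follows from part 1. For unit vectors $e$,
$$|u(x+he)-u(x)|\le\int_0^h\sqrt{2W(x+te)}\,dt .$$
This gives the Sobolev regularity and the gradient bound. Since $2q>k$, $u$ is differentiable a.e. ∎

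**Lemma 2.** *Let $u$ be a subsolution, and let $(\mu,v)$ be a flow whose source $\sigma$ is a compactly supported finite measure. Then*
$$\mathcal A_E(\mu,v)\ge-\int u\,d\sigma .$$
*Equality holds if and only if (2) holds for a plan $\Pi$ for $\sigma$ and a measure $\nu\ge0$ concentrated on $Z$. In that case $\frac12|v|^2=W$ $\mu$-a.e.*

*Proof.* Apply (T1) to $j=v\mu$:
$$
\mathcal A_E(\mu,v)\ge\int\sqrt{2W}\,d|j|=\int\ell\,d\Pi_0+\int\sqrt{2W}\,d|j-j_0|
\ge\int\big(u(\gamma(1))-u(\gamma(0))\big)\,d\Pi_0 .
$$
The last integral equals $-\int u\,d\sigma$.

Suppose equality holds. Then $|v|=\sqrt{2W}<\infty$ $\mu$-a.e., so $|j|$ is concentrated on $\{0<W<\infty\}$. It follows that $j=j_0$ and that $\mu=|j_0|/\sqrt{2W}$ off $Z$. Also, $\ell(\gamma)$ equals the increment of $u$ along $\gamma$, for $\Pi_0$-a.e. $\gamma$.

Since $\mu$ is finite, for a.e. $\gamma$ the function $t(s)=\int_0^s|\dot\gamma|/\sqrt{2W(\gamma)}$ is finite. It is absolutely continuous with a.e. positive derivative, so its inverse is absolutely continuous. Parametrized by $t$, the curve has $A=\ell$ and spends zero time in $Z$. These reparametrized curves form a plan $\Pi$ with $j_\Pi=j$ and $\mu_\Pi=\mu|_{Z^c}$.

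Conversely, (2) and Jensen's inequality give $\mathcal A_E(\mu,v)\le\int A\,d\Pi=-\int u\,d\sigma$. ∎

**Lemma 3.** *For each $E\ge\overline V$ there is a bounded subsolution $u$ with $-\int u\,d\lambda=\mathcal C(E)$. Moreover,*
$$
\mathcal C(E)=\inf_{\operatorname{div}(v\mu)=\lambda}\mathcal A_E(\mu,v)=\inf_{\operatorname{div}j=\lambda}\int\sqrt{2W}\,d|j| ,
$$
*where $\mu$ has any finite mass and $j$ ranges over finite vector measures.*

*Proof.* Apply Kantorovich–Rubinstein duality [V, Chapter 5] to the continuous pseudometric $D_E$ on the compact set $\operatorname{supp}\lambda$. Extend the resulting potential by McShane's formula and truncate it. This gives $u$. By Lemma 2, $\mathcal C(E)$ is at most the first infimum.

Given $j$ of finite cost, take $\mu=|j|/\sqrt{2W+\varepsilon}$ and $v=dj/d\mu$. Then $\mathcal A_E(\mu,v)\le\int\sqrt{2W+\varepsilon}\,d|j|$. Letting $\varepsilon\to0$ shows that the first infimum is at most the second.

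Finally, let $\pi$ be an optimal coupling. Let $P$ be a Borel map on $\operatorname{supp}\lambda$ with finite range and $|Px-x|\le\varepsilon$. Join $x$ to $Px$ by $j_{x,Px}$, join $Px$ to $Py$ by a curve that is $\varepsilon$-optimal for $\ell$, and join $Py$ to $y$ by $j_{Py,y}$. Integrating against $\pi$ gives a finite vector measure with divergence $\lambda$ and cost at most $\mathcal C(E)+O(\varepsilon^\theta)$. ∎

Call a flow with source $\lambda$ *$E$-optimal* if $\mathcal A_E(\mu,v)=\mathcal C(E)$, whatever its mass.

**Proof of Theorem 1(a).** For $m>0$, let $F(m)$ be the infimum of $\mathcal A_{\overline V}$ over flows with source $\lambda$ and mass at most $m$. It is finite, by Lemma 3 and the scaling $(\mu,v)\mapsto(s\mu,v/s)$.

The kinetic energy is jointly convex and vaguely lower semicontinuous in $(\mu,v\mu)$ [AFP, §2.6]. The function $\overline V-V$ is nonnegative and lower semicontinuous. Along a minimizing sequence, the total variation of $v\mu$ is bounded by Cauchy–Schwarz. Hence $F$ is convex and nonincreasing, and $F(1)$ is attained by some flow $(\mu_*,v_*)$.

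Missing mass can be placed at rest where $V$ is arbitrarily close to $\overline V$. Therefore $F(1)=\mathcal J+\overline V$.

Lemma 3 gives $\mathcal C(E)\le\mathcal J+E$ for all $E\ge\overline V$. For the reverse inequality, choose $-e\in\partial F(1)$, so that $e\ge0$, and put $E=\overline V+e$. Any flow with source $\lambda$ and mass $m$ satisfies
$$\mathcal A_E\ge F(m)+em\ge F(1)+e=\mathcal J+E .$$
This proves the formula for $\mathcal J$.

For any maximizer $E$,
$$
\mathcal C(E)\le\mathcal A_E(\mu_*,v_*)=F(1)+(E-\overline V)\mu_*(\mathbb R^k)\le\mathcal J+E=\mathcal C(E).
$$
So $(\mu_*,v_*)$ is $E$-optimal, and it has mass one if $E>\overline V$. By Lemma 2, $E=\frac12|v_*|^2+V$ $\mu_*$-a.e., which proves that $E$ is unique.

The minimizers of (P) are the $E$-optimal flows of mass one, and Lemma 2 describes them. If $Z\ne\emptyset$, any mass missing from $\mu_*$ can be placed on $Z$. This proves the existence claim.

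If $\lambda$ has $n$ atoms, the map $\gamma\mapsto(\delta_{\gamma(0)}-\delta_{\gamma(T_\gamma)},T_\gamma)$ on rays from sources to sinks takes values in a space of dimension $n$. By the Richter–Tchakaloff theorem [BT], its $\Pi$-integral is a nonnegative combination of at most $n$ of its values. This gives a plan on at most $n$ rays with the same mass $\mu_\Pi(\mathbb R^k)$. ∎

## 3. The graph theorem

In Sections 3 and 4 we assume (H0) and (H1). The energy $E\ge\overline V$ is arbitrary, $u$ is any bounded subsolution, and $\omega=\sup u-\inf u$.

Rays have action at most $\omega$, so they are uniformly $\frac12$-Hölder. Since $A$ is lower semicontinuous, uniform limits of rays are rays. In particular, each $\mathcal R_\delta$ is closed.

Let $\langle\cdot\rangle_r$ denote the mean over $z\in B_r(0)$, and put
$$
c_r=\frac{r^2}{2(k+2)},\qquad \Delta_rg(x)=\frac{\langle g(x+z)\rangle_r-g(x)}{c_r}.
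$$
Thus $\Delta_rg(x)=\Delta g$ when $\Delta g$ is constant on $B_r(x)$.

Suppose that $A(\gamma)<\infty$ and that the closed $r$-neighbourhood of $\gamma$ lies in a ball where $\Delta V\ge-K$. For any Lipschitz function $\varphi(t)$ with values in $[0,1]$,
$$
\langle A(\gamma+\varphi z)\rangle_r\le A(\gamma)+c_r\int\big(k\dot\varphi^2+K\varphi^2\big)\,dt .\tag{5}
$$
Indeed, the term $\dot\varphi\,\dot\gamma\cdot z$ has mean zero, $\langle\frac12|z|^2\rangle_r=kc_r$, and (H1) gives $\langle W(x+\varphi z)\rangle_r\le W(x)+Kc_r\varphi^2$.

Let $\eta_r$ be a standard radial mollifier. Define
$$
b(x)=\lim_{r\to0}\nabla(u*\eta_r)(x)\ \text{ where the limit exists},\qquad
\kappa(x)=\limsup_{n\to\infty}\Delta_{1/n}u(x).
$$

**Proposition 4.** *For each $\delta>0$ and each ball $B$ there is $w\in C_c^1(\mathbb R^k)$, with $\Delta w\in L^\infty$, such that on $\mathcal R_\delta\cap B$:*

1. *$w=u$, $b=\nabla w$ and $\frac12|b|^2\le W$ at every point;*
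2. *$\kappa$ is bounded, and $\kappa=\Delta w$ a.e.*

*Proof.* It suffices to construct $w\in C^1(B)$ with bounded Laplacian and these two properties. One then applies the result to the doubled ball and multiplies by a cutoff.

*Step 1: construction.* Enlarge the radius of $B$ by $\sqrt{2\delta\omega}+1$, and let $K$ be the constant of (H1) for the larger ball. Fix $\Lambda>k/\delta+K\delta/3$. Let $w$ minimize
$$\int_B\Big(\tfrac12|\nabla w|^2+\Lambda|w-u|\Big)\,dx\quad\text{over }u+H_0^1(B).$$
Truncation gives $\inf u\le w\le\sup u$, and the first variation gives $|\Delta w|\le\Lambda$. By elliptic regularity [GT, Chapter 8], $w\in C^1(B)\cap C(\overline B)$ and $w=u$ on $\partial B$. On the open set $\{w>u\}$ we have $\Delta w=\Lambda$. On $\{w<u\}$ we have $\Delta w=-\Lambda$.

*Step 2: barriers.* We claim that every curve $\gamma$ on $[0,\delta]$ satisfies
$$
\begin{aligned}
w(\gamma(\delta))&\le u(\gamma(0))+A(\gamma)&&\text{if }\gamma(\delta)\in B,\\
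w(\gamma(0))&\ge u(\gamma(\delta))-A(\gamma)&&\text{if }\gamma(0)\in B.
\end{aligned}\tag{6}
$$

Put $Q(\gamma)=w(\gamma(\delta))-u(\gamma(0))-A(\gamma)$. Let $m\le\omega$ be its supremum over curves ending in $B$, and suppose $m>0$.

If $Q(\gamma)>m/2$, then $A(\gamma)\le\omega$, so $\gamma$ has length at most $\sqrt{2\delta\omega}$. Since $u$ is a subsolution, we also have $(w-u)(\gamma(\delta))\ge Q(\gamma)>m/2$. The set $\{w-u\ge m/2\}$ is a compact subset of $\{w>u\}$. So there is $r\in(0,1)$, independent of $\gamma$, with $\overline{B_r(\gamma(\delta))}\subset\{w>u\}$.

Apply (5) with $\varphi=t/\delta$:
$$
m\ge\langle Q(\gamma+\varphi z)\rangle_r\ge Q(\gamma)+c_r\big(\Lambda-k/\delta-K\delta/3\big).
$$
Letting $Q(\gamma)\to m$ gives a contradiction. This proves the first inequality in (6). The second follows by replacing $(u,w)$ with $(-u,-w)$ and reversing time.

*Step 3: second-order contact.* Let $\gamma$ be a ray on $[-\delta,\delta]$ with $x=\gamma(0)\in B$. Put
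$$\gamma_z(t)=\gamma(t)+(1-|t|/\delta)z,\qquad g(z)=A(\gamma_z)-A(\gamma)\ge0 .$$
For small $z$, both $u(x+z)$ and $w(x+z)$ lie in the interval
$$
\big[\,u(\gamma(\delta))-A(\gamma_z|_{[0,\delta]}),\ \ u(\gamma(-\delta))+A(\gamma_z|_{[-\delta,0]})\,\big].
$$
For $u$ this is the subsolution property, and for $w$ it is (6). The interval has length $g(z)$. Hence $|u-w|(x+z)\le g(z)$, and in particular $u(x)=w(x)$.

By Fatou's lemma, $g$ is lower semicontinuous. Applying (5) to the curves $\gamma_z$ shows that $g(z)-\Lambda|z|^2/k$ is superharmonic near $0$. For small $r$, we may therefore apply (T2) to $g(z)+\Lambda(16r^2-|z|^2)/k$. With $s=k/(k-1)$, this gives
$$
\big\langle|u-w|^s(x+z)\big\rangle_r^{1/s}\le C_k\Lambda r^2 .\tag{7}
$$

*Step 4: conclusions.* By (7), $\nabla((u-w)*\eta_r)(x)=O(r)$. So $b(x)$ exists and equals $\nabla w(x)$. Lemma 1, Jensen's inequality and (H1) give
$$\tfrac12|\nabla(u*\eta_r)(x)|^2\le (W*\eta_r)(x)\le W(x)+O(r^2).$$
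This proves part 1.

Estimate (7) also gives $|\kappa(x)|\le C_k'\Lambda$. Suppose in addition that $x$ is a density point of $\mathcal R_\delta$. Since $u=w$ on $\mathcal R_\delta\cap B$, Hölder's inequality and (7) give
$$
\langle|u-w|(x+z)\rangle_r\le C_k\Lambda r^2\Big(\frac{|B_r(x)\setminus\mathcal R_\delta|}{|B_r|}\Big)^{1/k}=o(r^2).
$$
Thus $\Delta_ru(x)-\Delta_rw(x)\to0$.

The spherical mean of $w$ about $x$ has radial derivative $\frac rk\langle\Delta w(x+z)\rangle_r$. Hence $\Delta_rw(x)\to\Delta w(x)$ at Lebesgue points of $\Delta w$. This proves part 2. ∎

**Proof of Theorem 1(b).** Near an interior time, a ray $\gamma$ stays in some set $\mathcal R_\delta\cap B$, where $u=w$. By (1) and Proposition 4, for a.e. such time,
$$\nabla w(\gamma)\cdot\dot\gamma=|\dot\gamma|^2,\qquad|\nabla w(\gamma)|\le|\dot\gamma| .$$
Hence $\dot\gamma=\nabla w(\gamma)$ a.e. The right side is continuous, so $\gamma$ is $C^1$ and $\dot\gamma=b(\gamma)$ at all interior times.

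By (1) and the lower semicontinuity of $W$, we have $W(\gamma)\le\frac12|b(\gamma)|^2$ at all interior times. Proposition 4 gives the reverse inequality.

Estimate (3) follows from (T3). Two rays that meet at interior times locally solve the same equation $\dot x=\nabla w(x)$. By uniqueness, the set of common interior times at which they agree is open, and it is also relatively closed. So they agree on their common interval.

Finally, $j_\Pi=b\,\mu_\Pi$ for every plan. Constant curves in $Z$ are rays, so $Z\subset\mathcal R$ and $b=0$ on $Z$. Thus (2) gives $v=b$ $\mu$-a.e. ∎

## 4. The flow along rays

For $x\in\mathcal R$, consider all rays with $\gamma(0)=x$ and with $0$ interior to their domain. By the graph theorem they fit together into one orbit $\Phi_t(x)$. It is defined on the union $I(x)=(-\alpha(x),\beta(x))$ of the interiors of their domains.

By concatenation, every compact piece of an orbit is a ray. Hence $I(\Phi_tx)=I(x)-t$ and $\Phi_s\Phi_t=\Phi_{s+t}$. The compactness noted at the start of Section 3 shows that the graph of $\Phi$ is $\sigma$-compact. So $\Phi$, $\alpha$ and $\beta$ are Borel.

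Concatenation also gives the following, for any ray $\gamma$ on $[0,T]$:
$$
\gamma(0)=x\in\mathcal R\ \Longrightarrow\
\begin{cases}
T\le\beta(x)\ \text{ and }\ \gamma(t)=\Phi_t(x)\text{ for }0\le t<T,\\
T=\beta(x)\iff\gamma(T)\notin\mathcal R .
\end{cases}\tag{8}
$$
The time-reversed statement holds with $\alpha$ in place of $\beta$.

Put $U_t=\{x\in\mathcal R:t\in I(x)\}$. For $x\in U_t$ define
$$J_t(x)=\exp\int_0^t\kappa(\Phi_sx)\,ds .$$
By Proposition 4, $0<J_t(x)<\infty$.

**Lemma 5.** *For every $t\in\mathbb R$ and every Borel $g\ge0$,*
$$\int_{U_t}g(\Phi_tx)\,J_t(x)\,dx=\int_{U_{-t}}g\,dx .\tag{9}$$
*If a ray $\gamma$ lies in a ball where $\Delta V\ge-K$, then*
$$\kappa(\gamma(t))\le\kappa(\gamma(s))+K(t-s)\qquad(s<t).\tag{10}$$

*Proof.* The set $U_t$ is the increasing union, over $n$, of the sets of points whose orbit between times $0$ and $t$ stays in $\mathcal R_{1/n}\cap B_n(0)$. On each such set, $\Phi$ agrees with the flow $X$ of the corresponding field $\nabla w$.

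The maps $X_s$ preserve null sets. So by Proposition 4 and Fubini's theorem, $\kappa(\Phi_sx)=\Delta w(X_sx)$ for a.e. such $x$ and a.e. $s$ between $0$ and $t$. Now (9) follows from (T3) and monotone convergence.

For (10), start from
$$u(\gamma(t)+z)-u(\gamma(s)+z)\le A(\gamma|_{[s,t]}+z),$$
which is an equality at $z=0$. Average over $z$ and use (5) with $\varphi=1$. For small $r$ this gives
$$\Delta_ru(\gamma(t))\le\Delta_ru(\gamma(s))+K(t-s),$$
and (10) follows. ∎

The graph theorem does not exclude branching at the endpoints of rays. The next lemma shows that the exceptional endpoints are negligible.

**Lemma 6.** *The set of endpoints of rays that lie outside $\mathcal R$ is Lebesgue null.*

*Proof.* By time reversal it suffices to treat initial points. If a ray starts at $x\notin\mathcal R$, then $x\notin Z$. So the ray has positive action, and $u$ has a positive increment along it.

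It is therefore enough to show that, for each rational $c$, the set
$$S=\{x\notin\mathcal R:\ u(x)<c,\ \text{some ray joins }x\text{ to }\{u=c\}\}$$
is null. This set is Borel, by compactness of rays. Assume it is nonempty.

Put $Y=\{u\ge c\}$ and $d(x)=\inf_{y\in Y}D_E(x,y)$. Then $d$ is a subsolution and $d\ge c-u$. Fix a ball $B$ whose closure misses $Y$, and put $N=1+\sup_Bd$. We show that $|S\cap B|=0$.

*Step 1: $\frac12|\nabla d|^2=W$ a.e. in $B$.* Lemma 1 gives "$\le$". Let $d$ be differentiable at $x\in B$, and let $0<a<\sqrt{2W(x)}$. By lower semicontinuity, $\sqrt{2W}\ge a$ on $B_r(x)$ for small $r$. Every curve from $x$ to $Y$ crosses $\partial B_r(x)$, so
$$d(x)\ge ar+\min_{\partial B_r(x)}d .$$
Hence $|\nabla d(x)|\ge a$.

*Step 2: $\Delta d$ is a Radon measure in $B$.* For $x\in B$, Lemma 1 shows that $d(x)$ is the infimum of $A$ over curves from $x$ to $Y$ with $A\le N$. Such curves satisfy $|\gamma(t)-x|\le\sqrt{2Nt}$. So they last at least $\delta=\operatorname{dist}(B,Y)^2/(2N)$, and they stay in a fixed ball up to time $\delta$.

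Apply (5) on $[0,\delta]$ with $\varphi=1-t/\delta$, leaving the rest of the curve unchanged. This gives $\Delta_rd\le C$ on $B$ for all $r\le1$. Letting $r\to0$ yields $\Delta d\le C$ in distributions, so $\Delta d$ is a Radon measure.

*Step 3: almost every point of $B$ is interior to a ray of $\tilde u=-\min(d,N)$.* Let $0\le\zeta\in C_c^\infty(B)$. By Step 2, the flow $(\zeta\,dx,-\nabla d)$ has as its source a compactly supported measure $\sigma$. By Step 1,
$$-\int\tilde u\,d\sigma=\int\zeta|\nabla d|^2dx=\mathcal A_E(\zeta\,dx,-\nabla d).$$
The integration by parts is justified by mollifying $d$, which is continuous and in $H^1_{\rm loc}$.

Thus equality holds in Lemma 2 for the bounded subsolution $\tilde u$. So $\zeta\,dx$ is concentrated on the set $\widetilde{\mathcal R}$ of interior points of $\tilde u$-rays, which contains $Z$. Since $\zeta$ is arbitrary, $|B\setminus\widetilde{\mathcal R}|=0$.

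*Step 4: conclusion.* Suppose $|S\cap B|>0$. Then there are $\tau>0$ and a Borel set $S'\subset S\cap B\cap\widetilde{\mathcal R}$ of positive measure with this property: each $x\in S'$ is joined to $\{u=c\}$ by a $u$-ray $\gamma_x$ of duration at least $\tau$.

We have
$$d(x)\le A(\gamma_x)=c-u(x)\le d(x),$$
so $\gamma_x$ is also a $\tilde u$-ray. By (8) for $\tilde u$, $\gamma_x(t)=\widetilde\Phi_t(x)$ for $0<t<\tau$. By (9) for $\tilde u$, each Borel set $\widetilde\Phi_t(S')$ has positive measure.

On the other hand, $x\notin\mathcal R$, so the reversed form of (8) for $u$ gives $\alpha(\gamma_x(t))=t$. The uncountably many sets $\widetilde\Phi_t(S')$, $0<t<\tau$, are therefore pairwise disjoint. This contradicts the $\sigma$-finiteness of Lebesgue measure. ∎

## 5. Uniqueness and the $L^p$ bound

**Proof of Theorem 1(c).** Replacing $(\lambda,u,v)$ by $(-\lambda,-u,-v)$ if necessary, assume that $\lambda^+$ is absolutely continuous. Let $\Pi$ be any plan. By Lemma 6, $\Pi$-a.e. ray starts in $\mathcal R$.

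For a Borel function $g$ with $0\le g\le W$, define
$$G(x)=\int_0^{\beta(x)}g(\Phi_tx)\,dt\quad(x\in\mathcal R),\qquad G=0\ \text{ outside }\mathcal R .$$
By (1), $0\le G\le\omega/2$, even when $\beta(x)=\infty$. By (8), every ray that starts in $\mathcal R$ satisfies
$$\int_0^{T_\gamma}g(\gamma)\,dt=G(\gamma(0))-G(\gamma(T_\gamma)),$$
whether or not it ends in $\mathcal R$. Integrating against $\Pi$ gives
$$\int g\,d\mu_\Pi=\int G\,d\lambda .\tag{11}$$
The right side does not depend on $\Pi$. Since $\mu_\Pi(Z)=0$, identity (11) determines $\mu_\Pi$.

Now take $g=\min(W,1)\mathbf 1_N$, where $N$ is a Lebesgue-null Borel set. By (9) and Fubini's theorem, $G=0$ a.e. Then (11) gives $\int g\,d\mu_\Pi\le\int G\,d\lambda^+=0$. Hence $\mu_\Pi=\rho\,dx$ for some $\rho\in L^1$.

The $E$-optimal flow $(\mu_*,v_*)$ of Section 2 provides a plan with $\mu_\Pi=\mu_*|_{Z^c}$. So $M\le1$, with equality if $E>\overline V$. The description of the minimizers now follows from (a) and (b). ∎

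**Proof of Theorem 1(d).** Let $\Pi$ be the given plan, let $p'$ be the conjugate exponent, and let $\Theta$ be the constant in (4). By Lemma 6, $\Pi$-a.e. ray has both ends in $\mathcal R$. Put
$$\Sigma_t=\{x\in U_t:\ J_t(x)\ge e^{-Kt^2/2}\}.$$

Suppose $0<t<T_\gamma$ and $\kappa(\gamma(t))\ge0$. Then (10) gives $\kappa(\gamma(s))\ge-K(t-s)$ for $s<t$, so $\gamma(0)\in\Sigma_t$. Consequently, for Borel $g\ge0$,
$$
\int_{\{\kappa\ge0\}}g\rho\,dx\le\int_0^T\!\!\int_{\Sigma_t}g(\Phi_tx)f^+(x)\,dx\,dt .
$$
By (9),
$$\|g\circ\Phi_t\|_{L^{p'}(\Sigma_t)}\le e^{Kt^2/(2p')}\|g\|_{p'} .$$
Hölder's inequality and duality give
$$\|\rho\mathbf 1_{\{\kappa\ge0\}}\|_p\le\Theta\|f^+\|_p .$$

Suppose instead that $\kappa(\gamma(T_\gamma-t))<0$. Then (10) gives $\kappa(\gamma(T_\gamma-t+s))\le Ks$ for $0<s<t$, so $\gamma(T_\gamma)\in\Sigma_{-t}$. The same argument, run from the final points, gives
$$\|\rho\mathbf 1_{\{\kappa<0\}}\|_p\le\Theta\|f^-\|_p .$$
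Adding $p$-th powers, or taking the maximum if $p=\infty$, proves (4).

Finally, a ray with both ends in $\operatorname{supp}\lambda$ satisfies $2\int W(\gamma)\,dt=\ell(\gamma)\le L$. If $E>\overline V$, its duration is thus at most $L/(2(E-\overline V))$, and its Euclidean length is at most $L/\sqrt{2(E-\overline V)}$. ∎

The uniqueness of $\mu_\Pi$ and estimate (4) did not use that $E$ maximizes $\mathcal C(E)-E$. They therefore apply to the weighted Beckmann problem.

**Corollary 7.** *Let $a:\mathbb R^k\to(0,\infty]$ have $\inf a>0$, and suppose that $V=-a^2/2$ satisfies (H0) and (H1). If $\lambda^+$ or $\lambda^-$ is absolutely continuous, then*
$$\min\Big\{\int a\,d|j|:\ \operatorname{div}j=\lambda\Big\}$$
*has a unique solution, and it is absolutely continuous. If $\lambda=f\,dx$, then $\|j/a\|_p\le C\|f\|_p$ for $1\le p\le\infty$, where $C$ depends only on $a$ and $\operatorname{supp}\lambda$.*

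*Proof.* A solution exists by the direct method. Take $E=0>\overline V$. By Lemma 3, each solution $j$ gives an $E$-optimal flow with $\mu=|j|/a$ and $v\mu=j$. Lemma 2 and the proofs above give $j=b\rho\,dx$ and $|j|/a=\rho\,dx$, with $\rho$ independent of $j$ and satisfying (4). ∎

## 6. Proof of Theorem 2

We use the following criterion. Suppose a flow of mass one with source $\lambda$ gives equality in Lemma 2, for some $E\ge\overline V$ and some subsolution $u$. The functional in (P) equals $\mathcal A_E-E$, so this flow is a minimizer, and every minimizer gives equality with the same $u$. Also $\mathcal J+E=-\int u\,d\lambda\le\mathcal C(E)$, so $E$ is the energy of Theorem 1(a).

**Part 1.** A related failure of uniqueness, for least gradient problems with $C^{1,\alpha}$ weights, appears in [JMN].

Let $\psi(s)=s^2\log^2|s|$, with $\psi(0)=0$. Let $\zeta\in C_c^\infty$ equal $1$ on $B_3(0)$. For small $\varepsilon>0$, put
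$$u=x_1-\varepsilon\zeta(x)\sin(\pi x_1)\psi(x_2),\qquad V=\tfrac12(1-|\nabla u|^2),\qquad E=\tfrac12 .$$
The potential $V$ is a combination of $\psi,\psi^2,\psi\psi'$ and $(\psi')^2$, with smooth compactly supported coefficients. These four functions are $C^1$, and their second derivatives are $O(\log^4|s|)$ near $0$. So $V\in W^{2,r}$ for all $r<\infty$.

For small $\varepsilon$ we have $|\nabla u|\ge\frac12$, so $E>\overline V$. Since $u\in C^1$ and $W=\frac12|\nabla u|^2$, the function $u$ is a subsolution. Its rays are exactly the solutions of $\dot x=\nabla u(x)$. In $B_3(0)$ this system is
$$\dot x_1=1-\varepsilon\pi\cos(\pi x_1)\psi(x_2),\qquad\dot x_2=-\varepsilon\sin(\pi x_1)\psi'(x_2),$$
with the other coordinates constant.

Near the hyperplane $H=\{x_2=0\}$ we have $\frac12\le\dot x_1\le\frac32$. For small $s>0$ we have $\psi'(s)\ge s\log^2s$, and $\int_0 ds/(s\log^2s)<\infty$. This has two consequences.

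- Every solution starting in a sufficiently small ball $B_0$ about $-\frac32e_1$ reaches $H$ before $x_1=-\frac54$. It then stays in $H$ at least until $x_1=-1$.
- For small $|y|$, a backward solution from a point with $x_1=0$, $x_2=y$ and small other coordinates reaches $H$ before $x_1$ decreases to $-\frac12$.

Fix a small $y\ne0$. From each $x\in B_0$ we obtain a ray that enters $H$, follows it, and leaves it so as to reach $x_1=0$ with $x_2=y$. The system is invariant under $(x_1,t)\mapsto(-x_1,-t)$. So the ray continues, by reflection, to the mirror image of $x$ in $\{x_1=0\}$.

Let $f^+\ge0$ be a smooth bump in $B_0$, and let $f^-$ be its mirror image. Weight the rays by $f^+$, normalized so that $\mu_\Pi$ has mass one. By the criterion, this gives a minimizer.

Replacing $y$ by $-y$ preserves all durations and gives a different minimizer. By the first consequence above and Lemma 2, every minimizer gives positive mass to $H$.

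**Part 2.** Let $a(s)=e^{-1/s^2}$, with $a(0)=0$. Take $\zeta$ as above with $0\le\zeta\le1$, and put
$$V=\tfrac12\zeta(x)\big(1-a(x_1)^2\big),\qquad E=\overline V=\tfrac12 .$$
Then $W\ge\frac12a(x_1)^2$, with equality on $B_3(0)$. So $u=\int_0^{x_1}a(s)\,ds$ is a subsolution.

Choose $0\le\chi\in C_c^\infty(B_{1/2}(0))$ with $\chi(0)>0$, normalized so that
$$\rho(x)=\frac{\chi(x)\,\mathbf 1_{\{x_1>0\}}}{x_1\log^2x_1}$$
has mass one. Put $v=a(x_1)e_1$. Since $a$ vanishes to infinite order at $0$, the source $f=\operatorname{div}(\rho v)$ lies in $C_c^\infty$. Moreover,
$$-\int uf\,dx=\int a^2\rho\,dx=\mathcal A_E(\rho\,dx,v).$$
So $(\rho\,dx,v)$ is a minimizer, and it is the only one by Theorem 1(c). Its density lies in no $L^p$ with $p>1$.

**Part 3.** Take $V=0$ and $E=\frac12$, and let $u$ be $x_1$ truncated at $\pm3$. Let $f=\mathbf 1_Q-\mathbf 1_{Q+e_1}$, where $Q=(0,1)^k$. The rays $x+te_1$, for $x\in Q$ and $0\le t\le1$, form a plan with $\mu_\Pi(\mathbb R^k)=1$. Here $T=1$, $K=0$ and $\|\rho\|_\infty=\|f\|_\infty=1$. ∎
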